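\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\J}{\mathcal J}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Power sum coefficients of the Jack polynomials in superspace]
{All power sum coefficients of the Jack polynomials in superspace and a
deformation of the normalization formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalization formula of Lapointe, Le Borgne and Nadeau gives one
coefficient in the power sum expansion of a Jack polynomial in superspace.
We obtain all the coefficients from a determinant of operators that depends
only on the contents of the diagram. We deduce that Lassalle's positivity
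extends to fermionic degree $m$ if and only if $m\le 1$. We also prove a
one-parameter deformation of the normalization formula. It shows that the
Neveu--Schwarz Whittaker and singular vectors have factorized coefficients,
as conjectured by Desrosiers, Lapointe and Mathieu.
\end{abstract}

\maketitle

\section{Introduction}

Consider commuting variables $x_1,\dots,x_N$ together with anticommuting
variables $\theta_1,\dots,\theta_N$. For $\sigma\in S_N$, let
$\mathcal K_\sigma$ replace each $(x_i,\theta_i)$ by
$(x_{\sigma(i)},\theta_{\sigma(i)})$. The polynomials over $\mathbb Q(\alpha)$
fixed by every $\mathcal K_\sigma$ are the symmetric functions in superspace.
We always take $N$ large compared with the degree.

A superpartition $\La=(\La^a;\La^s)$ consists of a sequence
$\La^a=(\La_1>\dots>\La_m\ge0)$ and a partition $\La^s$. It has fermionic degree
$m$, and its degree $n=|\La|$ is the sum of its parts. The power sum basis is
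\[
p_\La=\tilde p_{\La_1}\cdots\tilde p_{\La_m}\,p_{\La^s},\qquad
\tilde p_k=\sum_i\theta_ix_i^k,\qquad p_r=\sum_i x_i^r .
\]
The monic Jack polynomials in superspace $J_\La$ form a second basis
\cite{DLM1}. By \cite{DLM2} they are orthogonal for the scalar product
\begin{equation}\label{scal}
\langle\!\langle p_\La|p_\Om\rangle\!\rangle
=(-1)^{\binom m2}\alpha^{m+\ell(\La^s)}z_{\La^s}\,\delta_{\La\Om},
\qquad z_\mu=\prod_{i\ge1} i^{m_i(\mu)}m_i(\mu)!\,,
\end{equation}
where $m_i(\mu)$ is the multiplicity of $i$ in $\mu$.

Put $\delta_m=(m-1,\dots,1,0)$, $\ell=n-\binom m2$ and
$\La_{\min}=(\delta_m;1^\ell)$. Lapointe, Le Borgne and Nadeau
\cite[Proposition 3]{LLN} proved that $\ell!\,m_{\La_{\min}}$ has coefficient
$1/v_\La$ in the monomial expansion of $J_\La$, where $v_\La$ is the hook product
\eqref{hook}. The only power sum containing the monomial $m_{\La_{\min}}$ is
$p_{\La_{\min}}$, which contains it $\ell!$ times. Their normalization formula
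therefore says that
\begin{equation}\label{lln}
\J_\La:=v_\La J_\La=\tilde p_{m-1}\cdots\tilde p_1\tilde p_0\,p_1^{\ell}
+\text{other power sums}.
\end{equation}
It implies a formula for the norm. The norm was later derived from evaluation
formulas \cite{DLM3}, and norm and evaluation were extended to the Macdonald
case in \cite{GL}. Pieri rules were found in \cite{GJL}.

Our aim is to determine the other terms of \eqref{lln} as functions of $\La$.
Write $\widehat f$ for the result of replacing $p_1$ by $p_1+1$ in $f$, and
define $\chi_{\nu,\mu}(\La)$ by
\begin{equation}\label{chi}
\widehat\J_\La=\sum_{\nu,\mu}\chi_{\nu,\mu}(\La)\,p_{(\nu+\delta_m;\mu)} .
\end{equation}
Here $\nu$ and $\mu$ are partitions and $\nu$ has at most $m$ parts. If $\mu$ has
no part equal to $1$, then $\chi_{\nu,\mu}(\La)$ is the coefficient of
$p_{(\nu+\delta_m;\mu)}\,p_1^{\ell-|\nu|-|\mu|}$ in $\J_\La$. Every power sum
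coefficient arises in this way. For $m=0$ we write $\chi_\mu(\la)$. These are
the Jack characters, studied in \cite{Las,DF,BD}.

The main result, Theorem~\ref{main}, is an explicit formula for the whole series
\eqref{chi}. One consequence can be stated at once. Let $\La^*$ be the partition
formed by all the parts of $\La$, and for $i\le m$ let
$c_i=\alpha\La_i-\#\{j:\La^*_j>\La_i\}$. Let $s_\nu$ be the Schur polynomial.

\begin{theorem}\label{struct}
Fix $m$, $\nu$ and $\mu$. There are $g_{\rho,\tau}\in\mathbb Z[\alpha]$ such that,
for every $\La$ of fermionic degree $m$,
\begin{equation}\label{tri}
\chi_{\nu,\mu}(\La)=s_\nu(c_1,\dots,c_m)\,\chi_\mu(\La^*)
+\sum_{|\rho|+|\tau|<|\nu|+|\mu|}
g_{\rho,\tau}\,s_\rho(c_1,\dots,c_m)\,\chi_\tau(\La^*).
\end{equation}
No other function of this form vanishes at all $\La$ with
$|\La|<|\nu|+|\mu|+\binom m2$.
\end{theorem}

The case $\nu=\mu=\emptyset$ is \eqref{lln}. Our proof uses an elementary hook
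cancellation from \cite{LLN}, but neither their theorem nor their identity on
partitions. Theorem~\ref{pos} then determines the fermionic degrees in which the
positivity conjectured by Lassalle \cite{Las}, and proved for $m=0$ by Ben Dali
and Do\l\k{e}ga \cite{BD}, remains true. Theorem~\ref{whit} extends \eqref{lln}
in another way. It deforms the linear form ``coefficient of $p_{\La_{\min}}$''
into one whose values on the $J_\La$ are still products of linear factors.

Several of the tools are known. The operator $L_1$ below is the Lax operator of
Nazarov and Sklyanin \cite{NS}. It was related to Dunkl operators in \cite{SV},
and its eigenfunctions were studied in \cite{MM}. Powers of $x_1(L_1-z)$ appear
in \cite{CD} and are used in \cite{BD} to build ordinary Jack polynomials. The
functions $\psi$ of Section~\ref{deriv} are Jack analogues of the $m$-symmetric
Macdonald polynomials, whose restriction is studied in \cite{Lap,CL}.

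\section{Definitions}

\subsection{Superpartitions}
The cell $s=(i,j)$ lies in row $i$ from the top and in column $j$. Its content is
$c(s)=\alpha(j-1)-(i-1)$. It is addable for a partition $\la$ if $s\notin\la$ and
$\la+s:=\la\cup\{s\}$ is a partition. The diagram $D[\La]$ consists of the cells
of $\La^*$, called squares, and of the addable cells of $\La^*$ in columns
$\La_1+1,\dots,\La_m+1$, called circles. A superpartition is thus a partition with
a set of addable cells, and $c_1,\dots,c_m$ are the contents of the circles.

For a square $s$, let $a_\La(s)$ count the squares and circles to its right, and
let $\ell_\La(s)$ count the squares below it. Then
\begin{equation}\label{hook}
v_\La=\prod_s\bigl(\alpha a_\La(s)+\ell_\La(s)+1\bigr),
\end{equation}
where we omit the squares having a circle in both their row and their column.

\subsection{Non-symmetric Jack polynomials}
Let $K_{ij}$ exchange $x_i$ and $x_j$. The Cherednik operators are
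\[
\xi_i=D_i-\sum_{j<i}K_{ij},\qquad
D_i=\alpha x_i\frac{\partial}{\partial x_i}
+\sum_{j\ne i}\frac{x_j}{x_i-x_j}(1-K_{ij}).
\]
We use the following properties \cite{KS} of the non-symmetric Jack polynomials
$E_\eta$, where $\eta\in\mathbb Z_{\ge0}^N$.
\begin{itemize}
\item[(E1)] $\xi_iE_\eta=\bar\eta_iE_\eta$, where
$\bar\eta_i=\alpha\eta_i-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}$.
\item[(E2)] If $\eta_i=\eta_{i+1}$, then $K_{i,i+1}E_\eta=E_\eta$. Otherwise
$\bigl(K_{i,i+1}-(\bar\eta_i-\bar\eta_{i+1})^{-1}\bigr)E_\eta$ is a non-zero
multiple of $E_{(\dots,\eta_{i+1},\eta_i,\dots)}$.
\item[(E3)] At $x_N=0$, $E_\eta$ becomes $E_{(\eta_1,\dots,\eta_{N-1})}$ if
$\eta_N=0$, and $0$ otherwise.
\item[(E4)] $x_NE_\eta(x_N,x_1,\dots,x_{N-1})=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$.
\end{itemize}
We also need the tableau formula of \cite{KS}. For $1\le j\le\eta_i$ put
\[
d_\eta(i,j)=\alpha(\eta_i-j+1)+1+\#\{k<i:j\le\eta_k+1\le\eta_i\}
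+\#\{k>i:j\le\eta_k\le\eta_i\}.
\]
Fill the cells of $\eta$ with letters $T(i,j)\in\{1,\dots,N\}$ and set $T(i,0)=i$.
The filling is admissible if no column repeats a letter and
$T(i,j)\ne T(i',j+1)$ whenever $i<i'$. A cell is critical if it has the same
letter as its left neighbour. Then
\begin{equation}\label{tab}
E_\eta=\sum_{T\text{ admissible}}\ \prod_{s\in\eta}x_{T(s)}
\prod_{s\in\eta\text{ not critical}}\frac1{d_\eta(s)} .
\end{equation}

\subsection{Jack polynomials in superspace}
Pad $\La^s$ with zeros to length $N-m$. Let $\tilde\La$ be the reverse of $\La^a$
followed by the reverse of $\La^s$. As in \cite{DLM1,LLN},
\begin{equation}\label{def}
J_\La=\frac{(-1)^{\binom m2}}{f_{\La^s}}\sum_{\sigma\in S_N}
\mathcal K_\sigma\,\theta_1\cdots\theta_mE_{\tilde\La},
\qquad f_{\La^s}=\prod_{i\ge0}m_i(\La^s)!\,.
\end{equation}

Let $V_m=\mathbb Q(\alpha)[x_1,\dots,x_m,p_1,p_2,\dots]$, with $\deg x_i=1$ and
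$\deg p_r=r$. For $N\ge n+m$, its elements of degree $n$ are the polynomials of
degree $n$ in $x_1,\dots,x_N$ that are symmetric in $x_{m+1},\dots,x_N$. We
identify a symmetric function of fermionic degree $m$ with its coefficient of
$\theta_1\cdots\theta_m$, which is an element of $V_m$ antisymmetric in
$x_1,\dots,x_m$. Then $p_\Om$ becomes $\det(x_i^{\Om_j})\,p_{\Om^s}$. Hence
$\chi_{\nu,\mu}(\La)$ is the coefficient of $x^{\nu+\delta_m}p_\mu$ in
$\widehat\J_\La$.

\subsection{Ordinary Jack polynomials}
For $m=0$, $\J_\la$ is the usual integral form, in which $p_1^{|\la|}$ has
coefficient $1$ \cite[VI.10]{Mac}. We quote three results about it.
\begin{itemize}
\item[(J1)] \cite{Ker} We have $p_1\J_\la=\sum_t\gamma_t\J_{\la+t}$, summed over
the addable cells $t$, where for any $k\ge\ell(\la)$
\[
\sum_t\frac{\gamma_t}{z-c(t)}=\frac1{z-c(k+1,1)}
\prod_{i=1}^k\frac{z-c(i+1,\la_i+1)}{z-c(i,\la_i+1)} .
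\]
\item[(J2)] \cite{DF} Let $\kappa_2=\alpha|\la|,\kappa_3,\dots$ be the free
cumulants of the measure with mass $\gamma_t$ at $c(t)$, and give $\kappa_j$
weight $j$. Then $\alpha^{\ell(\mu)}z_\mu\chi_\mu$ is a polynomial in the
$\kappa_j$, and its part of highest weight is $\prod_i\kappa_{\mu_i+1}$.
\item[(J3)] \cite{BD} Let $\la$ have $r_i$ rows of length $q_i$, where
$q_1>\dots>q_k>0$. Then $(-1)^{|\mu|}z_\mu\chi_\mu(\la)$ is a polynomial in
$\alpha-1$, the $-q_i$ and the $r_i$ with non-negative integer coefficients.
\end{itemize}

\section{The main results}

We define linear operators $L_i$ and $C_{ji}$ by
\begin{align*}
L_i(x_i^kg)&=(\alpha-1)k\,x_i^kg+\sum_{r=1}^kp_r\,x_i^{k-r}g
+\alpha\sum_{r\ge1}r\,x_i^{k+r}\frac{\partial g}{\partial p_r},\\
C_{ji}(x_j^lx_i^kh)&=\sum_{r=0}^lx_j^{k+l-r}x_i^r\,h,
\end{align*}
where $g\in V_m$ is free of $x_i$, and $h\in V_m$ is free of $x_i$ and $x_j$. On
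$V_i$ we set
\[
Y_i=L_i-\sum_{j<i}C_{ji},\qquad
R_i(z)=\sum_{k\ge0}\bigl(x_i(z-Y_i)\bigr)^k .
\]
The operator $x_i(z-Y_i)$ raises the degree by one, so $R_i(z)$ acts on formal
series and is a finite sum in each degree. Finally, let $Q:V_1\to V_0$ send
$x_1^kg$ to $p_{k+1}g$ for $g\in V_0$, and put $B(z)=1+QR_1(z)$.

\begin{theorem}\label{main}
Let $\La$ be any superpartition. Let $c_1,\dots,c_m$ be the contents of its
circles, and let $b_1,\dots,b_n$ be the contents of its squares, read row by row
starting from $(1,1)$. Then
\begin{equation}\label{det}
\widehat\J_\La=\frac{1}{\prod_{i<j}(c_i-c_j)}\sum_{\sigma\in S_m}\sgn(\sigma)\,
R_m(c_{\sigma(m)})\cdots R_1(c_{\sigma(1)})\;\widehat\J_{\La^*},
\end{equation}
and $\widehat\J_{\La^*}=B(b_n)\cdots B(b_1)\,1$.
\end{theorem}

To give examples, let $m\ge1$ and $S=\sum_ic_i-(\alpha-1)\binom m2$. Then
\[
\chi_{(1),\emptyset}=S,\qquad
\chi_{\emptyset,(2)}=\sum_ib_i-(\alpha-1)\binom m3-(m-1)S .
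\]
For $m=2$ we also have $\chi_{(1,1),\emptyset}=c_1c_2+\alpha n$. Since
$\chi_{(1)}=n$ and $\chi_{(2)}=\sum_ib_i$, Theorem~\ref{struct} reduces each of
these formulas to a check on at most three superpartitions. For the superpartition
$\La=(3,1,0;4,2,1)$ used as an example in \cite{LLN}, they give
\[
\J_\La=\tilde p_2\tilde p_1\tilde p_0\,p_1^8
+(\alpha-6)\,\tilde p_3\tilde p_1\tilde p_0\,p_1^7
+(7\alpha-1)\,\tilde p_2\tilde p_1\tilde p_0\,p_2p_1^6+\cdots .
\]

Now describe $\La^*$ as in (J3) and put $q_{k+1}=0$. Its $i$-th addable cell has
content $\alpha q_i-r_1-\dots-r_{i-1}$.

\begin{theorem}\label{pos}
Fix $k$, and fix which $m$ of the $k+1$ addable cells are circles. Then
$(-1)^{|\nu|+|\mu|}z_\mu\chi_{\nu,\mu}(\La)$ is a polynomial in $\alpha-1$, the
$-q_i$ and the $r_i$ with integer coefficients. If $m\le1$, these coefficients are
always non-negative. For every $m\ge2$, one of these polynomials has coefficients
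of both signs.
\end{theorem}

For the deformation, let $u$ be a new indeterminate and let $\partial_j$ be the
left derivative with respect to $\tilde p_j$. For $k\ge0$ put
\[
G_k=\bigl(u+(\alpha-1)k\bigr)\tilde p_k+\sum_{r=1}^kp_r\tilde p_{k-r}
+\alpha\sum_{r\ge1}r\,\tilde p_{k+r}\frac{\partial}{\partial p_r}
+\sum_{j\ge0}p_{k+j+1}\partial_j .
\]
The operator $\alpha^{-1/2}G_k$ is the odd mode of index $-k-\frac12$ in the
standard free field realization of the Neveu--Schwarz algebra of central charge
$\frac{15}2-3(\alpha+\alpha^{-1})$. For a cell $s=(i,j)$ write
$u_s=u_{i,j}=u+c(s)$.

\begin{theorem}\label{whit}
There is a unique linear form $\omega$ on the symmetric functions in superspace
over $\mathbb Q(\alpha,u)$ such that $\omega(1)=1$ and
$\omega(G_kf)=\delta_{k0}\,\omega(f)$ for all $k$ and $f$. Let $\la=\La^*$, and let
$\la'$ be its conjugate. Then
\begin{equation}\label{w}
\omega(J_\La)=\frac1{v_\La}\prod_{s\in D[\La]}\frac1{u_s}
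\prod_{1\le i<j\le m}\frac1{2u+c_i+c_j}
\prod_{(i,j)\in\la}\frac{u_{i,\la_i+1}+u_{\la'_j+1,j}}{u_{i,j+1}+u_{i+1,j}} .
\end{equation}
\end{theorem}

As $u\to\infty$, the quantity $(2u)^{\binom m2}u^{n+m}\omega(J_\La)$ tends to
$1/v_\La$. The leading term of $\omega$ is therefore the linear form evaluated in
\cite{LLN}. The vector representing $\omega$ under \eqref{scal} is the degenerate
Whittaker vector. The residues of $\omega$ give singular vectors, as shown in the
Appendix.

\section{Derivation of the determinantal formula}\label{deriv}

Fix a partition $\la$ of $n$ and distinct addable cells $s_1,\dots,s_m$, listed in
any order. Let $s_i$ lie in column $a_i+1$, write $c_i=c(s_i)$, and take
$N\ge n+m$. Let $M(\la;s_1,\dots,s_m)$ be the span of the $E_\eta$ for which $\eta$
is a rearrangement of $\la$, padded with zeros, that begins with $a_1,\dots,a_m$.
The $a_i$ are distinct, so by (E1) the operator $\xi_i$ acts on this space as $c_i$
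for $i\le m$.

By (E2), the space is stable under permutations of $x_{m+1},\dots,x_N$, and the
symmetrizations of its $E_\eta$ in these variables are all proportional. They are
non-zero because the coefficients in \eqref{tab} are positive for $\alpha>0$. The
invariants therefore form a line $\mathcal L(s_1,\dots,s_m)\subset V_m$. By (E3),
this line does not depend on $N$. For $m=0$ it is spanned by $\J_\la$.

\begin{lemma}\label{lemY}
On $V_m$ we have $\xi_m=Y_m$.
\end{lemma}

\begin{proof}
Write $y=x_m$, and apply $\xi_m$ to a monomial of $V_m$ in which $y$ has exponent
$k$. The derivative acts as $\alpha k+\alpha\sum_rr\,y^r\partial/\partial p_r$. The
terms with $j>m$ replace $y^k$ by
\[
\sum_{j>m}\sum_{r=1}^kx_j^ry^{k-r}
=\sum_{r=1}^kp_ry^{k-r}-ky^k-\sum_{j<m}x_j\frac{y^k-x_j^k}{y-x_j}.
\]
Apart from the last sum, these contributions add up to $L_m$. For $j<m$, let
$x=x_j$ have exponent $l$. The remaining terms with index $j$ replace $x^ly^k$ by
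\[
x\,\frac{x^ly^k-x^ky^l}{y-x}-x^ky^l-x^{l+1}\frac{y^k-x^k}{y-x}
=-x^k\,\frac{y^{l+1}-x^{l+1}}{y-x},
\]
which is the action of $-C_{jm}$.
\end{proof}

Let $\pi:V_m\to V_{m-1}$ set $x_m=0$ and fix the $p_r$.

\begin{lemma}\label{lemR}
The line $\mathcal L(s_1,\dots,s_m)$ contains a unique element
$\psi_{s_1\dots s_m}$ in which $p_1^n$ has coefficient $1$. It satisfies
\[
\pi\psi_{s_1\dots s_m}=\psi_{s_1\dots s_{m-1}},\qquad
\widehat\psi_{s_1\dots s_m}=R_m(c_m)\,\widehat\psi_{s_1\dots s_{m-1}} .
\]
\end{lemma}

\begin{proof}
Let $f$ span the line. In $N$ variables, $\pi$ permutes $x_m,\dots,x_N$ and then
sets $x_N=0$. Since $f\in M(\la;s_1,\dots,s_{m-1})$, properties (E2) and (E3) show
that $\pi f\in\mathcal L(s_1,\dots,s_{m-1})$.

By Lemma~\ref{lemY}, $Y_mf=c_mf$. Replace $p_1$ by $p_1+1$ in this equation. The
only term of $Y_m$ that changes is $x_m^k\mapsto p_1x_m^{k-1}$, so
\[
Y_m\widehat f+\frac{\widehat f-\pi\widehat f}{x_m}=c_m\widehat f .
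\]
This reads $\bigl(1-x_m(c_m-Y_m)\bigr)\widehat f=\pi\widehat f$, and hence
$\widehat f=R_m(c_m)\,\pi\widehat f$. In particular $\pi f\ne0$. As $\pi$ preserves
the coefficient of $p_1^n$, the lemma follows by induction on $m$, starting from
$\J_\la$.
\end{proof}

Let $A$ be the signed sum of the permutations of $x_1,\dots,x_m$. Put
\[
\Psi_{s_1\dots s_m}=\sum_{\sigma\in S_m}\sgn(\sigma)\,
\psi_{s_{\sigma(1)}\dots s_{\sigma(m)}},
\]
and write $\Delta(c)=\prod_{i<j}(c_i-c_j)$ and $\Pi(c)=\prod_{i<j}(c_i-c_j-1)$.

\begin{lemma}\label{lemA}
The element $F=A\psi_{s_1\dots s_m}/\Pi(c)$ does not depend on the order of the
cells, and $\Psi_{s_1\dots s_m}=\Delta(c)F$.
\end{lemma}

\begin{proof}
Let $\psi=\psi_{s_1\dots s_m}$, and let $\psi'$ be obtained by exchanging $s_i$ and
$s_{i+1}$. Put $e=c_i-c_{i+1}$. By (E2), $(K_{i,i+1}-1/e)\psi$ is a multiple of
$\psi'$. Comparing coefficients of $p_1^n$ gives
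\begin{equation}\label{K}
K_{i,i+1}\psi=\frac1e\,\psi+\Bigl(1-\frac1e\Bigr)\psi' .
\end{equation}
Applying $A$, we get $A\psi/(e-1)=A\psi'/(-e-1)$. This proves the first claim.

Equation \eqref{K} and its analogue for $\psi'$ give
$K_{i,i+1}(\psi-\psi')=\psi'-\psi$. So $\Psi=\Psi_{s_1\dots s_m}$ is antisymmetric
in $x_1,\dots,x_m$, and
\[
m!\,\Psi=A\Psi=F\sum_\sigma\sgn(\sigma)\,\Pi(c_{\sigma(1)},\dots,c_{\sigma(m)})
=m!\,\Delta(c)F .
\]
The last step holds because antisymmetrization kills the terms of $\Pi$ of degree
less than $\binom m2$.
\end{proof}

\begin{lemma}\label{lemN}
If $\La^*=\la$ and the circles of $\La$ are $s_1,\dots,s_m$, then $F=\J_\La$.
\end{lemma}

\begin{proof}
Take $N=n+m$, and order the cells so that $a_i=\tilde\La_i$. Write
$d=d_{\tilde\La}$ and $k=\ell(\La^s)$. Let $P$ be the sum of the images of
$E_{\tilde\La}/f_{\La^s}$ under the $n!$ permutations of $x_{m+1},\dots,x_N$. By
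\eqref{def}, $J_\La=(-1)^{\binom m2}AP$.

We have $P=\beta\,\psi_{s_1\dots s_m}$ for a scalar $\beta$. The monomial
$x_{m+1}\cdots x_N$ has coefficient $n!$ in $\psi_{s_1\dots s_m}$, so $\beta$ is its
coefficient in $E_{\tilde\La}/f_{\La^s}$. Consider an admissible filling that uses
each of $m+1,\dots,N$ once. Since $T(i,1)\ge i$, we get $T(i,1)=i$ successively for
$i=N,\dots,N-k+1$. The other $n-k$ letters can be placed freely, and their cells
are not critical. Also $f_{\La^s}=(n-k)!\prod_{i\ge1}m_i(\La^s)!$. Hence
\eqref{tab} gives
\[
\frac1\beta=\frac{\prod_{s\in\tilde\La}d(s)\,\prod_{i\ge1}m_i(\La^s)!}
{\prod_{i>N-k}d(i,1)}=v_\La\prod_{1\le j<i\le m}d(i,a_j+1).
\]
The second equality is \cite[Lemma 6]{LLN}, and neither of its sides depends on
$N$.

The two cardinalities in $d(i,a_j+1)$ add up to the number of parts of $\la$ in the
interval $(a_j,a_i]$. Thus $d(i,a_j+1)=c_i-c_j+1$ and
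$1/\beta=(-1)^{\binom m2}v_\La\Pi(c)$. It follows that $J_\La=F/v_\La$.
\end{proof}

\begin{lemma}\label{lemQ}
For an addable cell $s$, we have $Q\psi_s=\J_{\la+s}$.
\end{lemma}

\begin{proof}
By (E4) and (E2), $x_1\psi_s$ lies in $M(\la+s)$. So does the symmetric polynomial
$Q\psi_s=(1+\sum_{i>1}K_{1i})(x_1\psi_s)$. It is therefore a multiple of
$\J_{\la+s}$, and its coefficient of $p_1^{n+1}$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{lemA} and \ref{lemN} give
\begin{equation}\label{Psi}
\Psi_{s_1\dots s_m}=\Delta(c)\,\J_\La .
\end{equation}
Applying Lemma~\ref{lemR} to each term of $\Psi_{s_1\dots s_m}$ yields \eqref{det}.
Next, $\widehat{Qf}=\pi\widehat f+Q\widehat f$ for $f\in V_1$. Lemmas~\ref{lemQ}
and \ref{lemR} therefore give $\widehat\J_{\la+s}=B(c(s))\,\widehat\J_\la$, which
proves the second formula.
\end{proof}

\section{Proof of Theorems~\ref{struct} and \ref{pos}}

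\subsection{Proof of Theorem~\ref{struct}}
Consider the coefficient of $x^{\nu+\delta_m}p_\mu$ in
$R_m(z_m)\cdots R_1(z_1)p_\tau$. It is a polynomial in $z_1,\dots,z_m$ over
$\mathbb Z[\alpha]$. Each of its terms uses exactly
$e=|\nu|+|\mu|+\binom m2-|\tau|$ factors $x_i(z_i-Y_i)$, so its degree is at most
$e$. A term of degree $e$ selects $x_iz_i$ from every factor. The part of degree
$e$ is thus $z^{\nu+\delta_m}$ if $\tau=\mu$, and $0$ otherwise.

Antisymmetrize in $z$ and divide by $\Delta(z)$. The result is
$\delta_{\tau\mu}s_\nu(z)$ plus a $\mathbb Z[\alpha]$-combination of Schur
polynomials of degree less than $|\nu|+|\mu|-|\tau|$. Since
$\widehat\J_{\La^*}=\sum_\tau\chi_\tau(\La^*)p_\tau$, equation \eqref{tri} follows
from \eqref{det}.

The stated vanishing holds because $\widehat\J_\La$ has degree $|\La|$. Suppose a
second function of the same form has this vanishing property. The system
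\eqref{tri} is unitriangular, so the difference is a linear combination of the
$\chi_{\rho,\tau}$ with $|\rho|+|\tau|<|\nu|+|\mu|$. If the combination is
non-trivial, let $e'$ be the least value of $|\rho|+|\tau|$ occurring in it.
Evaluate at all $\La$ of degree $e'+\binom m2$. This gives a linear relation among
the columns of the transition matrix between the bases $\J_\La$ and $p_\Om$ in that
degree, which is impossible. \qed

\subsection{The leading term}
At highest order, \eqref{det} becomes an ordinary determinant. Define $P_k(z)$ by
\[
\sum_{k\ge0}P_k(z)x^k=\Bigl(1-zx+\sum_{j\ge2}\kappa_jx^j\Bigr)^{-1},
\]
where the $\kappa_j$ are the free cumulants of $\La^*$. Give each $c_i$ weight $1$.

\begin{proposition}\label{top}
The function $\alpha^{\ell(\mu)}z_\mu\chi_{\nu,\mu}$ is a polynomial in the $c_i$
and the $\kappa_j$. Its part of highest weight is
\[
\frac{\det\bigl(P_{\nu_i+m-i}(c_j)\bigr)_{i,j=1}^m}{\Delta(c)}\;
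\prod_i\kappa_{\mu_i+1}.
\]
\end{proposition}

\begin{proof}
Polynomiality follows from \eqref{tri} and (J2). Give $x_i$ weight $-1$ and $p_r$
weight $-r-1$. By (J2), every term of $\widehat\J_{\La^*}$ has weight at most $0$,
and the part of weight $0$ is
$Z=\exp\bigl(\sum_r\kappa_{r+1}p_r/(\alpha r)\bigr)$.

In $x_i(c_j-Y_i)$, the part
$x_ic_j-\alpha\sum_rr\,x_i^{r+1}\partial/\partial p_r$ preserves the weight, and all
other terms lower it. Moreover $\alpha r\,\partial Z/\partial p_r=\kappa_{r+1}Z$.
In weight $0$, the operator $R_i(c_j)$ in \eqref{det} therefore acts as
multiplication by $\sum_kP_k(c_j)x_i^k$. Extracting the coefficient of
$x^{\nu+\delta_m}p_\mu$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{pos}}
Multiplication by $p_r$ and the operator $r\,\partial/\partial p_r$ have
non-negative integer matrices in the basis $p_\tau/z_\tau$. In the basis
$x_1^{k_1}\cdots x_m^{k_m}p_\tau/z_\tau$, the entries of $L_i$ therefore lie in
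$\mathbb Z_{\ge0}[\alpha-1]$, and those of $Y_i$ lie in $\mathbb Z[\alpha]$. Division
of an antisymmetric polynomial by $\Delta$ preserves integrality. The first
assertion now follows from \eqref{det} and (J3).

For $m=0$, positivity is (J3). For $m=1$ we have $Y_1=L_1$. Multiplying the part of
degree $e$ of \eqref{det} by $(-1)^e$, for every $e$, gives
\[
\sum_{j,\mu}(-1)^{j+|\mu|}\chi_{(j),\mu}(\La)\,x_1^jp_\mu
=\sum_{l\ge0}\bigl(x_1(L_1-c_1)\bigr)^l
\sum_\tau(-1)^{|\tau|}\chi_\tau(\La^*)\,p_\tau .
\]
Here $-c_1=\alpha(-q_i)+r_1+\dots+r_{i-1}$ for some $i$. Every ingredient on the
right thus has non-negative coefficients.

For $m\ge2$, take $\nu=(1,1)$ and $\mu=\emptyset$. We have
$P_j(z)=z^j-(j-1)\kappa_2z^{j-2}+\cdots$, so Proposition~\ref{top} gives
\[
\chi_{(1,1),\emptyset}=\sum_{i<j}c_ic_j+(m-1)\alpha n
+(\text{a polynomial of degree at most $1$ in the $c_i$}).
\]
Let $k=m$, and place the circles in the first $m$ addable cells. Then
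$n=\sum_iq_ir_i$, and no $c_i$ involves $r_m$. The coefficient of $(-q_1)(-q_2)$ is
$\alpha^2$, while that of $(-q_m)r_m$ is $-(m-1)\alpha$. \qed

\section{Proof of Theorem~\ref{whit}}

We write an eigenoperator of the $J_\La$ in terms of the $G_k$. Yanagida \cite{Yan}
used this device for the Virasoro Whittaker vector, and expressions of this kind in
superspace appear in \cite{DLM4}. The rules for adding and removing a circle that
we derive on the way are forms of known Pieri rules \cite{GJL,KOS}.

\subsection{Existence and uniqueness}
The Neveu--Schwarz relations say that there are operators $H_1,H_2,\dots$ with
\[
G_kG_l+G_lG_k=2H_{k+l+1},\quad [H_r,G_k]\in\mathbb Q(\alpha)G_{r+k},\quad
[H_r,H_l]\in\mathbb Q(\alpha)H_{r+l}.
\]
The operators $G_k-u\tilde p_k$ and $H_r-up_r$ do not involve $u$. Hence
\[
G_{\Om_1}\cdots G_{\Om_m}H_{\Om^s_1}H_{\Om^s_2}\cdots1
=u^{m+\ell(\Om^s)}p_\Om+\text{lower powers of }u,
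\]
and these vectors form a basis. Our space is therefore free of rank one, with
generator $1$, over the enveloping algebra of the $G_k$ and $H_r$. Sending $G_0$
and $H_1$ to $1$ and all other generators to $0$ respects the relations. It defines
a character $\varepsilon$ of this algebra, and $\omega(X\cdot1)=\varepsilon(X)$ is
the only form with the required properties.

\subsection{Removing the circles}
Let $\mathcal D=\sum_kG_k\partial_k$. By the definition of $\omega$,
\begin{equation}\label{rec}
\omega(\mathcal Df)=\omega(\partial_0f).
\end{equation}
The $\partial_j$ anticommute, so $\sum_{j,k}p_{k+j+1}\partial_j\partial_k=0$. The
other terms of $\mathcal D$ act in fermionic degree $m$ as $\sum_{i\le m}(u+L_i)$.

\begin{lemma}\label{lemD}
Let $\Psi=\Psi_{s_1\dots s_m}$, and let $\Psi^{(i)}$ be obtained by omitting $s_i$.
Then
\[
\mathcal D\Psi=(u_{s_1}+\dots+u_{s_m})\Psi,\qquad
\partial_0\Psi=\sum_i(-1)^{i-1}\Psi^{(i)} .
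\]
\end{lemma}

\begin{proof}
Conjugating Lemma~\ref{lemY} by permutations shows that, on $V_m$,
\[
D_i=L_i+\sum_{j\le m,\;j\ne i}(K_{ij}-C_{ji}).
\]
On an antisymmetric $f$ we have $K_{ij}f=-f$, and
\[
C_{ji}f=\frac{x_iK_{ij}f-x_jf|_{x_i=x_j}}{x_i-x_j}=-\frac{x_i}{x_i-x_j}f .
\]
So $\sum_{i\le m}D_if=\sum_{i\le m}L_if-\binom m2f$, that is,
$\sum_{i\le m}\xi_if=\sum_{i\le m}L_if$. Each term of $\Psi$ is an eigenvector of
$\sum_{i\le m}\xi_i$ with eigenvalue $\sum_ic_i$. This proves the first formula.
The second follows from Lemma~\ref{lemR}, since $\partial_0$ acts in fermionic
degree $m$ as $(-1)^{m-1}\pi$.
\end{proof}

Write $y_i=u_{s_i}$. We claim that
\begin{equation}\label{circ}
\omega(\Psi_{s_1\dots s_m})=\omega(\J_\la)\prod_i\frac1{y_i}
\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}.
\end{equation}
By \eqref{rec} and Lemma~\ref{lemD},
$(\sum_iy_i)\,\omega(\Psi)=\sum_i(-1)^{i-1}\omega(\Psi^{(i)})$. Induction on $m$ thus
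reduces \eqref{circ} to the identity
\[
\sum_iy_i\prod_{j\ne i}\frac{y_i+y_j}{y_i-y_j}=\sum_iy_i,
\]
which follows by summing the residues of $\prod_j(z+y_j)/(z-y_j)$. In view of
\eqref{Psi} and \eqref{circ}, it remains to prove \eqref{w} for $m=0$.

\subsection{Removing the squares}
Under \eqref{scal}, the adjoint of multiplication by $\tilde p_0$ is
$\pm\alpha\partial_0$. By orthogonality and Lemma~\ref{lemD}, the expansion of
$\tilde p_0\Psi$ therefore only involves diagrams with one added circle. We claim
that
\begin{equation}\label{p0}
\tilde p_0\J_\la=\sum_t\gamma_t\Psi_t,\qquad
\tilde p_0\Psi_s=\sum_{t\ne s}\gamma_t\Psi_{ts},
\end{equation}
with $\gamma_t$ as in (J1). To identify the coefficients in the first sum, apply
$Q$ and use Lemma~\ref{lemQ}. For the second, apply $\partial_0$ and compare
coefficients of $\Psi_t$, using
\[
\partial_0(\tilde p_0\Psi_s)=\Psi_s-\tilde p_0\J_\la,\qquad
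\partial_0\Psi_{ts}=\Psi_s-\Psi_t .
\]

In fermionic degree one, $G_0=\mathcal D\tilde p_0-\tilde p_0\mathcal D+Q$. By
\eqref{rec} and Lemmas~\ref{lemQ} and \ref{lemD}, the equation
$\omega(G_0\Psi_s)=\omega(\Psi_s)$ becomes
\[
\omega(\J_{\la+s})=\omega(\tilde p_0\J_\la)+u_s\,\omega(\tilde p_0\Psi_s).
\]
Substituting \eqref{p0} and \eqref{circ}, we obtain
\begin{equation}\label{box}
\omega(\J_{\la+s})=\omega(\J_\la)\sum_t\frac{\gamma_t}{u_t}
\Bigl(1+\frac{u_t-u_s}{u_t+u_s}\Bigr)
=\omega(\J_\la)\sum_t\frac{2\gamma_t}{u_s+u_t}.
\end{equation}

We now argue by induction on the number of squares, and may assume that $s=(k,l)$
lies in the last row of $\la+s$. Put $[i,j]=2u+\alpha(j-2)-(i-2)$, so that
$u_{i,j}+u_{i',j'}=[i+i',j+j']$. By (J1) at $z=-2u-c(s)$, the last sum in
\eqref{box} equals
\[
\frac1{u_s}\cdot\frac{[2k+1,2l]}{[2k+1,l+1]}\cdot
\prod_{i<k}\frac{[k+i+1,\,l+\la_i+1]}{[k+i,\,l+\la_i+1]} .
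\]
Compare this with the change in the products of \eqref{w}, where the numerator
attached to $(i,j)$ is $[i+\la'_j+1,\,j+\la_i+1]$. The new square contributes
$1/u_s$. Each square $(k,j)$ with $j<l$ contributes
$[2k+1,j+l+1]/[2k+1,j+l]$, and these ratios telescope to the second factor. The
squares $(i,l)$ with $i<k$ contribute the third factor. This proves \eqref{w}. \qed

\begin{remark}
Product formulas for the coefficients of the Whittaker vector and of the singular
vectors were conjectured in \cite{DLM4}. The generators are normalized differently
there, and we do not rewrite our products in that notation. That paper also
considers the Ramond sector, which we do not treat. A different expression for the
singular vectors was proved in \cite{BMRW}.
\end{remark}

\appendix
\section{The singular vectors}

Let $a\equiv b\pmod 2$ be positive integers, and put
$u_0=\frac12\bigl(a-1-\alpha(b-1)\bigr)$. For $s=(i,j)$, let
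$\bar s=(a+1-i,b+1-j)$ be its image under the half-turn of the rectangle with $a$
rows and $b$ columns. Following \cite{DLM4}, call $\La$ self-complementary if this
rectangle is the disjoint union of $D[\La]$ and $\overline{\La^*}$.

\begin{proposition}
On the functions with $2n+m=ab$, the form $\omega$ has a simple pole at $u=u_0$.
Its residue vanishes on the images of all the $G_k$ at $u=u_0$, so it represents a
singular vector. The residue of \eqref{w} is non-zero exactly for the
self-complementary $\La$.
\end{proposition}

\begin{proof}
We find the order of the pole of \eqref{w} for an arbitrary $\La$, with
$\la=\La^*$. A sum $u_s+u_t$ vanishes at $u_0$ if and only if $t=\bar s$.

Let $\Gamma$ be the skew diagram of the cells $s$ of the rectangle with
$s,\bar s\notin\la$. Its connected components occupy disjoint intervals of columns
and are permuted by the half-turn. At most one of them is stable. The others form
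$e$ pairs, and in each pair one component lies in the columns beyond $(b+1)/2$.

The numerator attached to $(i,j)\in\la$ vanishes when the cell $g=(i,\la_i+1)$
satisfies $\bar g=(\la'_j+1,j)$. The cells $g$ arising in this way are precisely
the cells of $\Gamma$ that lie to the right of $\bar g$ and have no neighbour in
$\Gamma$ to the left or below. Each component has exactly one cell with no such
neighbour. So the numerator vanishes to order $e$.

If $s$ and $\bar s$ are both circles, then $\{s\}$ is a component of $\Gamma$. Hence
at most $e$ of the factors $2u+c_i+c_j$ vanish, with equality if and only if every
non-stable component is a single circle.

Let $o=(\lceil a/2\rceil,\lceil b/2\rceil)$. At most one other factor of the
denominator vanishes. This happens if and only if $o\in\la$, or $a$ is odd and $o$
is a circle. If $o\notin\la$, then $o$ and $\bar o$ lie in one component, which is
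stable. Conversely, a stable component contains two cells $s,\bar s$, possibly
equal, on the diagonal through $o$, and so it contains $o$. Thus this last factor
vanishes if and only if the stable component is absent or is a single circle.

It follows that the pole is at most simple, and occurs if and only if $\Gamma$
consists of circles. In that case $D[\La]\cup\bar\la$ covers the rectangle. So
$2n+m\ge ab$, with equality exactly when $\La$ is self-complementary. Conversely,
for self-complementary $\La$, $\Gamma$ is the set of circles. Such a $\La$ exists:
take as squares the first $\lfloor ab/2\rfloor$ cells of the rectangle, read row by
row, and add a circle at $o$ if $a$ is odd.

Finally, $G_k$ raises $2n+m$ by $2k+1$, and $\omega$ is regular at $u_0$ when
$2n+m<ab$. Taking residues in $\omega(G_kf)=\delta_{k0}\,\omega(f)$ shows that the
residue vanishes on the image of $G_k$.
\end{proof}

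\end{document}
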